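\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[a4paper]{geometry}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathds{1}}
\newcommand{\HS}{\mathrm{HS}}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]

\title{Delocalisation at the Fermi level for infinitely many interacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fermions at positive density and zero temperature in an ergodic potential on $\Z^d$, with no gap at the Fermi level. In reduced Hartree-Fock theory we prove that the standard estimates of Anderson localisation are false at that energy. This holds for every strength of the disorder, for an arbitrarily weak repulsion and for almost every density. In dimension one the Lyapunov exponent of the mean-field operator vanishes at the Fermi level and the area law fails. In any dimension the mean square displacement at the Fermi energy diverges at least like a power of time, along a sequence. In dimension two, either the density of states is unbounded or the Kubo conductivity does not vanish. We also prove an analogous instability, without any mean-field approximation, for the strongly disordered Hubbard chain.
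\end{abstract}

\tableofcontents

\section{Introduction}

A quantum particle in a sufficiently irregular potential does not diffuse. This discovery of Anderson \cite{And} is a theorem in dimension one for any amount of disorder \cite{KS}, and in all dimensions for strong disorder \cite{FS,AM}; see \cite{AW}. A recent preprint gives pure point spectrum at every disorder in dimension two as well \cite{OAI}. Localisation also survives an interaction between finitely many particles \cite{CS,AW09}. The electrons of a solid, however, have a positive density, and its conduction is decided by the states at the Fermi energy. One would like to know whether a weak repulsion leaves these states localised.

The simplest setting for this question is the \emph{reduced Hartree-Fock} (or Hartree) model of a disordered crystal, whose ground state was constructed by Canc\`es, Lahbabi and Lewin \cite{CLL}. On the lattice its equation is
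\begin{equation}\label{scf}
H_\mu=-\Delta+V_\omega+W*\rho_\mu,\qquad \gamma_\mu=\one_{<\mu}(H_\mu),\qquad \rho_\mu(x)=\gamma_\mu(x,x).
\end{equation}
The published localisation theorems for equations of this kind avoid the discontinuity of $\one_{<\mu}$. Ducatez \cite{Duc}, who also keeps the exchange term, puts $\mu$ in a spectral gap. Matos and Schenker \cite{MS}, and later Matos \cite{Mat}, work at positive temperature. In both cases a weak interaction preserves localisation. The Anderson insulator proper, at zero temperature and with $\mu$ inside the spectrum, was left open. Ducatez simulated that case in dimension one, saw that the eigenvectors seem to widen near $\mu$, and asked for a rigorous understanding. Related numerical observations for Coulomb forces are in \cite{AKM}.

We show that for \eqref{scf} the localisation bounds do not extend to this case. In dimension one, for any ergodic potential, an arbitrarily weak repulsion and almost every density, \emph{the localisation length at the Fermi level is infinite}. In all dimensions we obtain a lower bound which links the density of states to the Kubo conductivity. It excludes the fractional moment estimates of \cite{AM,MS}, and under a Wegner estimate it forces wave packets to spread like a power of time. Critical energies are known in Landau Hamiltonians \cite{GKS} and in polymer models \cite{JSS}, where they have a topological or an algebraic origin. Here the interaction creates the critical energy and ties it to the Fermi level.

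The mechanism is simple. The energy is strictly convex in the density, so the density is a Lipschitz function of $\mu$. A localised projection, on the other hand, can only gain charge by whole units. The tendency of convex functionals to spread fractional charges is known in chemistry as the delocalisation error \cite{MCY}, and the accumulation of screened levels at the Fermi energy is discussed in \cite{TDAK}. We do not know of an earlier proof that these effects destroy localisation.

For particles with spin the instability is not only a feature of the approximation. A singly occupied site carries half a particle of each spin species, and we use this to treat the exact Hubbard chain. The result agrees with the random singlet picture \cite{BL}. It is close in spirit to the disordered Lieb-Schultz-Mattis theorem of \cite{KNS} for spin chains.

Our results have two limits which should be stated at once. The exchange term of \cite{Duc} cancels the self-repulsion of a particle, and our mean-field theorems do not apply when it is present. In dimension $d\geq2$ we show that a regular density of states and dynamical localisation cannot both hold, but we do not decide which of them fails.

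Section \ref{Sres} contains the statements. We construct the ground state in Section \ref{Scon}. The one-dimensional case, the general case and the Hubbard chain are treated in Sections \ref{S1}, \ref{Sd} and \ref{SH}.

\section{Model and results}\label{Sres}

We write $(-\Delta\psi)(x)=-\sum_{|y-x|=1}\psi(y)$ on $\ell^2(\Z^d)$, and $B(x,y)=\langle\delta_x,B\delta_y\rangle$ for an operator $B$.

\begin{description}
\item[(A1) Ergodic potential.] The group $\Z^d$ acts ergodically, by measure preserving maps $T_x$, on a standard probability space $(\Omega,\PP)$. We have $V_\omega(x)=V(T_x\omega)$ with $V$ real and bounded.
\item[(A2) Repulsive interaction.] The function $W\in\ell^1(\Z^d)$ is real and even, and there is $U>0$ such that $\widehat W(k)=\sum_xW(x)e^{ik\cdot x}\geq U$ for all $k$.
\end{description}

Assumption (A1) covers independent potentials of any strength, with or without a periodic background, and quasi-periodic potentials. Assumption (A2) covers the lattice Yukawa potential. It also covers $W=U\delta_0$, for which \eqref{scf} is the spin-symmetric Hartree-Fock equation of the Hubbard model. Nothing is assumed to be small or large.

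A bounded measurable family of operators $B_\omega$ is \emph{stationary} if $B_\omega(x+z,y+z)=B_{T_z\omega}(x,y)$. On such families $\tau(B)=\E B(0,0)$ is a finite faithful trace. We put $\|B\|_2^2=\tau(B^*B)$ and $\rho_B(x)=B(x,x)$. The ordinary Hilbert-Schmidt norm is written $\|\cdot\|_\HS$.

\begin{Theo}[Ground state]\label{Tgs}
Assume (A1) and (A2). For every $\mu$, equation \eqref{scf} has a unique stationary solution, and almost surely $\mu$ is not an eigenvalue of $H_\mu$. The difference $Q=\gamma_{\mu+\delta}-\gamma_\mu$ satisfies
\begin{equation}\label{lip}
\E\,\rho_Q(0)^2\leq\frac{\delta^2}{U^2},\qquad \tau\big(|H_\mu-\mu|\,Q^2\big)\leq\frac{\delta^2}{U}.
\end{equation}
The density $\nu(\mu)=\tau(\gamma_\mu)$ is a non-decreasing Lipschitz function with range $[0,1]$.
\end{Theo}

\begin{Def}
The Fermi level $\mu$ is \emph{compressible} if $\nu'(\mu)$ exists and is positive.
\end{Def}

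A Lipschitz function maps the set where its derivative vanishes or does not exist to a null set. Hence \emph{almost every density in $(0,1)$ corresponds to a unique Fermi level, and this level is compressible}. The next two theorems therefore apply to almost every density.

\begin{Theo}[Delocalisation in dimension one]\label{T1}
Assume (A1), (A2) and $d=1$. For all but countably many compressible $\mu$ the following holds.
\begin{enumerate}
\item The Lyapunov exponent of $H_\mu$ vanishes at the energy $\mu$.
\item Almost surely,
\begin{equation}\label{cut}
\sum_{x\leq0<y}|\gamma_\mu(x,y)|^2=\infty .
\end{equation}
\end{enumerate}
\end{Theo}

Taking the expectation in \eqref{cut} gives $\sum_y|y|\,\E|\gamma_\mu(y,0)|^2=\infty$. So the mean square of the Fermi projection is not even $O(|y|^{-2-\epsilon})$. The quantum variance of the number of particles in $[1,L]$ is at least $\sum_{x\leq0<y\leq L}|\gamma_\mu(x,y)|^2$, and the entanglement entropy of that interval is larger than this variance. Both tend to infinity almost surely. In the Anderson model their expectations are bounded \cite{EPS}.

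The term $W*\rho_\mu$ has norm at most $\|W\|_{\ell^1}$. Bochi \cite{Boc} showed that uniformly small perturbations can destroy a Lyapunov exponent in the absence of uniform hyperbolicity. Theorem \ref{T1} says that minimising the energy produces such a perturbation.

For general $d$, let $G_\eta=(H_\mu-\mu-i\eta)^{-1}$ and define
\[
n(\eta)=\eta^2\sum_y\E|G_\eta(y,0)|^2,\qquad \sigma(\eta)=\eta^2\sum_y|y|^2\,\E|G_\eta(y,0)|^2 .
\]
The first quantity counts the states within $\eta$ of $\mu$. For $0<\theta\leq1$, the bound $n(\eta)=O(\eta^\theta)$ is equivalent to $\theta$-H\"older continuity of the integrated density of states at the point $\mu$. The limit of $\sigma(\eta)$ as $\eta\to0$ is, up to a constant, the Kubo conductivity \cite{FS}. The ratio $\sigma(\eta)/\eta$ is the mean square displacement at time $1/\eta$, per unit energy at $\mu$. In the localised regime of the Anderson model, $n$ and $\sigma$ are both $O(\eta)$ \cite{Graf}.

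\begin{Theo}[Lower bound in any dimension]\label{Td}
Assume (A1) and (A2), and let $\mu$ be compressible. There is $c>0$ such that, for all small $\eta$,
\begin{equation}\label{main}
n(\eta)^{2/d}\int_\eta^\infty\frac{\sigma(t)}{t^2}\,dt\geq c .
\end{equation}
\end{Theo}

To state the consequences we need the time-averaged moments
\[
M_p(T)=\frac2T\int_0^\infty e^{-2t/T}\sum_y|y|^p\,\E\big|e^{-itH_\mu}(y,0)\big|^2dt .
\]

\begin{Cor}\label{Cd}
Under the assumptions of Theorem \ref{Td}:
\begin{enumerate}
\item $\limsup_{\eta\to0}\eta^{-d/(d+2)}\sigma(\eta)>0$.
\item For every $\theta\in(\frac d{d+2},1)$ we have $\sup_{\eta>0}\sum_y|y|^2\,\E|G_\eta(y,0)|^\theta=\infty$.
\item Suppose that $n(\eta)=O(\eta^\theta)$ with $\frac d{d+2}<\theta\leq1$, and let $\beta=\frac12(\theta+\frac{2\theta}d-1)>0$. Then
\[
\limsup_{\eta\to0}\eta^{2\theta/d-1}\sigma(\eta)>0,\qquad \limsup_{T\to\infty}\,T^{\theta-p\beta}M_p(T)>0\quad\text{for all }p\geq2 .
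\]
\end{enumerate}
\end{Cor}

Thus a bounded density of states implies $M_p(T)\geq cT^{p/d-1}$ along a sequence of times. In dimension two it also implies $\limsup_{\eta\to0}\sigma(\eta)>0$, however strong the disorder.

We finally consider the exact Hubbard chain,
\[
\HH=-\sum_{x\in\Z}\sum_{s=\uparrow,\downarrow}\big(c^*_{xs}c_{x+1,s}+c^*_{x+1,s}c_{xs}\big)+\sum_xv_x(\hat n_{x\uparrow}+\hat n_{x\downarrow})+U\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow},
\]
where $\hat n_{xs}=c^*_{xs}c_{xs}$ and the chemical potential is included in $v$.

\begin{description}
\item[(A3) Independent potential.] We have $v_x=\lambda\xi_x$. The $\xi_x$ are bounded iid variables with a bounded density, which is bounded away from zero near $0$.
\end{description}

A \emph{ground state} is a state of the CAR algebra such that $\langle B^*[\HH,B]\rangle\geq0$ for all local $B$. A family of states $\langle\cdot\rangle_v$ is \emph{stationary} if it is measurable in $v$ and covariant under translations.

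\begin{Theo}[Hubbard chain]\label{TH}
Assume (A3). There is $\lambda_0$, depending only on the law of $\xi_0$, such that the following holds for all $\lambda\geq\lambda_0$ and all $U>0$. Every stationary family of pure ground states which are invariant under the exchange of the two spins satisfies
\begin{equation}\label{var}
\sup_L\ \E\,\Var_v\Big(\sum_{x=1}^L\hat n_{x\uparrow}\Big)=\infty,
\end{equation}
where $\Var_v$ is the variance in the state $\langle\cdot\rangle_v$.
\end{Theo}

An almost surely unique ground state has all the required properties. For $U=0$ the ground state is almost surely unique and the supremum in \eqref{var} is finite, by localisation. Any $U>0$ destroys one of these two facts.

\section{Construction of the ground state: proof of Theorem \ref{Tgs}}\label{Scon}

The existence argument is the lattice version of that in \cite{CLL}. For a real stationary field $f$, let $D(f)=\E[f(0)(W*f)(0)]$. This is the integral of $\widehat W$ against the spectral measure of $f$, so $D(f)\geq U\,\E f(0)^2$. The functional
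\[
\gamma\mapsto\tau\big((-\Delta+V-\mu)\gamma\big)+\tfrac12D(\rho_\gamma)
\]
is therefore convex, and it is continuous for $\|\cdot\|_2$. The stationary operators with $0\leq\gamma\leq1$ form a closed bounded convex subset of the Hilbert space $L^2(\tau)$. Hence there is a minimiser $\gamma$.

Let $H=-\Delta+V+W*\rho_\gamma$ and $\Pi=\one_{<\mu}(H)$. The operator $H$ is an ergodic Schr\"odinger operator on $\Z^d$. Its integrated density of states is continuous \cite{DS}, so almost surely $\mu$ is not an eigenvalue. Differentiating the energy at $\gamma$ in the direction of $\Pi$ gives
\[
0\geq\tau\big((H-\mu)(\gamma-\Pi)\big)=\tau\Big(|H-\mu|\big(\Pi^\perp\gamma\Pi^\perp+\Pi(1-\gamma)\Pi\big)\Big).
\]
Both non-negative operators in the inner bracket must vanish. So $\gamma=\Pi$, which is \eqref{scf}.

Now let $(\gamma,H)$ and $(\gamma',H')$ be any stationary solutions, at $\mu$ and at $\mu+\delta$, and let $Q=\gamma'-\gamma$. Since $\gamma$ and $\gamma'$ are projections, we have the usual identities \cite{BBHS}
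\begin{equation}\label{blocks}
\gamma^\perp Q\gamma^\perp=\gamma^\perp Q^2\gamma^\perp,\qquad \gamma Q\gamma=-\gamma Q^2\gamma .
\end{equation}
They give $\tau((H-\mu)Q)=\tau(|H-\mu|Q^2)$. Exchanging the two solutions gives $\tau((H'-\mu-\delta)Q)\leq0$. As $H'-H=W*\rho_Q$, we obtain
\begin{equation}\label{mono}
\tau\big(|H-\mu|Q^2\big)+U\,\E\rho_Q(0)^2\leq\delta\,\tau(Q)\leq|\delta|\,\big(\E\rho_Q(0)^2\big)^{1/2}.
\end{equation}
For $\delta=0$ this shows that $H=H'$, which is uniqueness. In general it gives \eqref{lip} and shows that $\nu$ is non-decreasing and Lipschitz. Finally $\|H_\mu\|$ is bounded uniformly in $\mu$, so $\nu$ takes the values $0$ and $1$. \qed

\section{The one-dimensional case: proof of Theorem \ref{T1}}\label{S1}

Moving the cut changes the sum in \eqref{cut} by a finite amount. By ergodicity the sum is either almost surely finite or almost surely infinite. Let $\mathcal S$ be the set of $\mu$ for which it is almost surely finite. We show that $\mathcal S$ contains only countably many compressible levels, and that it contains every level with a positive Lyapunov exponent.

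\subsection{The charge of an interval modulo one}

The first lemma is a form of the integrality phenomenon in Kadison's theorem on the diagonals of projections \cite{Kad}.

\begin{Lem}\label{Lpol}
For $\mu\in\mathcal S$ there is a measurable function $g_\mu$ on $\Omega$, of modulus one, such that almost surely
\[
\exp\Big(2\pi i\sum_{x=1}^k\rho_\mu(x)\Big)=\frac{g_\mu(\omega)}{g_\mu(T_k\omega)}\qquad\text{for all }k\geq1 .
\]
\end{Lem}

\begin{proof}
Let $\Theta_k$ be multiplication by the indicator of $\{x>k\}$, and $B_k=\Theta_k\gamma_\mu\Theta_k$. The operator
\[
B_k-B_k^2=\Theta_k\gamma_\mu(1-\Theta_k)\gamma_\mu\Theta_k
\]
is trace class, because $\mu\in\mathcal S$. Let $\Pi_k=\one_{>1/2}(B_k)$. Since $|B_k-\Pi_k|\leq2(B_k-B_k^2)$, the number $b_k=\Tr(B_k-\Pi_k)$ is well defined, and $b_k(\omega)=b_0(T_k\omega)$.

The operator $B_0-B_k$ has finite rank and trace $\sum_{x=1}^k\rho_\mu(x)$. Hence $\Pi_0-\Pi_k$ is trace class and
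\[
\sum_{x=1}^k\rho_\mu(x)=b_0-b_k+\Tr(\Pi_0-\Pi_k).
\]
A trace class difference of two orthogonal projections has an integer trace \cite{ASS}. We take $g_\mu=e^{2\pi ib_0}$.
\end{proof}

\begin{Lem}\label{Lcount}
The set $\mathcal S$ contains at most countably many compressible levels.
\end{Lem}

\begin{proof}
The set $\{(\mu,g_\mu):\mu\in\mathcal S\}$ lies in the separable space $\mathbb R\times L^1(\Omega)$, so it has at most countably many isolated points. Suppose that $(\mu,g_\mu)$ is not isolated and that $\nu'(\mu)$ exists. We show that $\nu'(\mu)=0$.

There are $\delta_j\to0$, with $\delta_j\neq0$, such that $\mu+\delta_j\in\mathcal S$ and $g_{\mu+\delta_j}\to g_\mu$ in $L^1$. Fix $a>0$ and put
\[
k_j=\lfloor a/|\delta_j|\rfloor,\qquad X_j=\sum_{x=1}^{k_j}\big(\rho_{\mu+\delta_j}(x)-\rho_\mu(x)\big).
\]
Then $|\E X_j|\to a\nu'(\mu)$. By \eqref{lip} and the triangle inequality, $\E X_j^2\leq a^2/U^2$. By Lemma \ref{Lpol},
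\[
4\,\E\dist(X_j,\Z)\leq\E\big|e^{2\pi iX_j}-1\big|\leq2\,\|g_{\mu+\delta_j}-g_\mu\|_{L^1}\to0 .
\]
Every real number satisfies $|X|\leq\dist(X,\Z)+2X^2$. Therefore $a\nu'(\mu)\leq2a^2/U^2$. We divide by $a$ and let $a\to0$.
\end{proof}

\subsection{The Lyapunov exponent}

\begin{Lem}\label{Llyap}
If the Lyapunov exponent of $H_\mu$ at the energy $\mu$ is positive, then $\mu\in\mathcal S$.
\end{Lem}

\begin{proof}
By the theorem of Oseledets, there are almost surely non-zero solutions $u_\pm$ of $(H_\mu-\mu)u=0$ which decay exponentially at $\pm\infty$. They are linearly independent, since $\mu$ is not an eigenvalue. After division by their Wronskian, the function $x\mapsto u_-(\min(x,j))\,u_+(\max(x,j))$ gives $f_j\in\ell^2$ with $(H_\mu-\mu)f_j=\delta_j$. Hence
\[
\|G_\eta\delta_j\|\leq\min\big(\|f_j\|,|\eta|^{-1}\big)\qquad\text{for all real }\eta\neq0 .
\]
We have $[\Theta_0,G_\eta]=G_\eta[H_\mu,\Theta_0]G_\eta$, and $[H_\mu,\Theta_0]$ only connects the sites $0$ and $1$. So
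\[
\|[\Theta_0,G_\eta]\|_\HS\leq2\,\|G_\eta\delta_0\|\,\|G_\eta\delta_1\|,
\]
which is integrable over $\eta\in\mathbb R$. We also have $1-2\gamma_\mu=\pi^{-1}\int_0^\infty(G_\eta+G_{-\eta})\,d\eta$, as a strongly convergent improper integral. Thus $[\Theta_0,\gamma_\mu]$ is Hilbert-Schmidt, which means that $\mu\in\mathcal S$.
\end{proof}

Lemmas \ref{Lcount} and \ref{Llyap} prove both parts of Theorem \ref{T1}. \qed

\section{Arbitrary dimension: proof of Theorem \ref{Td}}\label{Sd}

We raise the Fermi level by a small fraction of $\eta$. By \eqref{lip}, the added charge cannot concentrate on a small part of the lattice. We show that it must do so if \eqref{main} fails.

In this section $A=H_\mu-\mu$. For $\eta>0$ we let $P$, $P_+$ and $P_-$ be the spectral projections of $A$ on $[-\eta,\eta]$, $(\eta,\infty)$ and $(-\infty,-\eta)$, and we put
\[
\alpha(\eta)=\int_\eta^\infty\frac{\sigma(t)}{t^2}\,dt .
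\]
Constants $C$ depend only on $d$, $U$, $\|V\|_\infty$ and $\|W\|_{\ell^1}$.

\subsection{Elementary bounds}

For $\Im z>0$, define $n_z$ and $\sigma_z$ like $n$ and $\sigma$, with $R_z=(A-z)^{-1}$ in place of $G_\eta$ and $\Im z$ in place of $\eta$. Let $J_j$ be the commutator of $\Delta$ with the $j$-th position operator. It is bounded and stationary, and
\[
n_z=(\Im z)^2\|R_z\|_2^2,\qquad \sigma_z=(\Im z)^2\sum_j\|R_zJ_jR_z\|_2^2 .
\]
In particular $0<\sigma(t)\leq Ct^{-2}$, so $0<\alpha(\eta)<\infty$. The operator $R_z(A-z')$ has norm at most $1+|z-z'|/\Im z$. Therefore
\begin{equation}\label{comp}
n_z\leq Cn_{z'}\quad\text{and}\quad\sigma_z\leq C\sigma_{z'}\qquad\text{if }|z-z'|\leq\min(\Im z,\Im z').
\end{equation}
Applying this with $z=i\eta$ and $z'=it$, $t\in[\eta,2\eta]$, we get
\begin{equation}\label{sa}
\sigma(\eta)\leq C\eta\,\alpha(\eta).
\end{equation}
The vector $\psi=G_\eta\delta_0$ satisfies $(A-i\eta)\psi=0$ at any neighbour of the origin. For $\eta\leq1$ this gives $|\psi(0)|\leq C\sum_{0<|y|\leq2}|\psi(y)|$, and so
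\begin{equation}\label{ns}
n(\eta)\leq C\sigma(\eta).
\end{equation}

\subsection{A cut-off which avoids the states near the Fermi level}

\begin{Lem}\label{Lcut}
For all $\eta>0$ and $\ell\geq1$ there is a stationary function $0\leq\varphi\leq1$ such that
\[
|\varphi(x)-\varphi(y)|\leq C\,\frac{|x-y|}\ell,\qquad \E\big(1-\varphi(0)\big)\leq C\ell^dn(\eta),\qquad \tau(\varphi P)\leq C\,\frac{\sigma(\eta)}{\ell^2}.
\]
\end{Lem}

\begin{proof}
Call a site $z$ \emph{good} if $\eta^2\sum_{|y-z|<\ell}\|G_\eta\delta_y\|^2\leq1/8$. By Markov's inequality, a site fails to be good with probability at most $C\ell^dn(\eta)$. Let $\chi(x)=(1-|x|/\ell)_+$ and $\kappa=\sum_x\chi(x)^2$, so that $\kappa\geq\ell^d/C$. Define
\[
\varphi(x)=\kappa^{-1}\sum_{z\ \mathrm{good}}\chi(x-z)^2 .
\]
The first two properties follow at once.

For the third, write $P=\eta G_\eta F$ with $F=(A-i\eta)P/\eta$, and note that $FF^*\leq2P$. Then
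\[
\chi P=\eta G_\eta\,\chi F+\eta\,[\chi,G_\eta]F .
\]
If $0$ is good, the restriction of $\eta G_\eta$ to functions supported in $\{|y|<\ell\}$ has norm at most $8^{-1/2}$. The first term on the right then has Hilbert-Schmidt norm at most $\frac12\|\chi P\|_\HS$. It follows that $\|\chi P\|_\HS^2\leq8\eta^2\|[\chi,G_\eta]\|_\HS^2$. By stationarity,
\[
\tau(\varphi P)=\kappa^{-1}\E\big[\one_{0\ \mathrm{good}}\|\chi P\|_\HS^2\big]\leq\frac{8\eta^2}\kappa\sum_y\E|G_\eta(y,0)|^2\sum_x\big(\chi(x+y)-\chi(x)\big)^2 .
\]
The sum over $x$ is at most $C\ell^{d-2}|y|^2$, which concludes the proof.
\end{proof}

\subsection{The charge seen by the cut-off}

\begin{Lem}\label{Lcharge}
Let $\varphi$ be given by Lemma \ref{Lcut}, let $\delta>0$ and $Q=\gamma_{\mu+\delta}-\gamma_\mu$. Then
\[
|\tau(\varphi Q)|\leq C\Big(\frac{\eta\,\alpha(\eta)}{\ell^2}+\frac{\delta^2}\eta\Big).
\]
\end{Lem}

\begin{proof}
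We split $Q$ into blocks according to $1=P+P_++P_-$. By \eqref{lip},
\[
\|QP^\perp\|_2^2=\tau(P^\perp Q^2)\leq\frac{\delta^2}{U\eta}.
\]

\paragraph{Step 1.} We start with the blocks which contain $P$. Since $\|Q\|\leq1$ and $\|\varphi P\|_2^2\leq\tau(\varphi P)$,
\[
|\tau(\varphi PQP)|+2|\tau(\varphi PQP^\perp)|\leq2\tau(\varphi P)+\|QP^\perp\|_2^2 .
\]
This has the required size, by Lemma \ref{Lcut} and \eqref{sa}.

\paragraph{Step 2.} By \eqref{blocks} we have $P_\pm QP_\pm=\pm P_\pm Q^2P_\pm$. Hence
\[
|\tau(\varphi P_+QP_+)|+|\tau(\varphi P_-QP_-)|\leq\tau(P^\perp Q^2).
\]

\paragraph{Step 3.} There remain $\tau(\varphi P_+QP_-)$ and its complex conjugate. Let $a$ and $b$ denote left and right multiplication by $A$. They are commuting bounded self-adjoint operators on $L^2(\tau)$. Put $w=a-b$, so that $w\geq2\eta$ on $P_+L^2(\tau)P_-$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
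|\tau(\varphi P_+QP_-)|\leq\|w^{1/2}(P_+QP_-)\|_2\;\|w^{-1/2}(P_+\varphi P_-)\|_2 .
\end{equation}
The square of the first factor is at most $2\tau(|A|Q^2)\leq2\delta^2/U$.

For the second factor, let $m$ be the joint spectral measure of $(a,b)$ in the vector $\varphi$. Since $\varphi$ is Lipschitz, for every $t>0$ we have
\[
\int\frac{(a-b)^2}{(a^2+t^2)(b^2+t^2)}\,dm=\|[\varphi,G_t]\|_2^2=\E\sum_y|\varphi(y)-\varphi(0)|^2|G_t(y,0)|^2\leq\frac{C\sigma(t)}{\ell^2t^2}.
\]
If $a>\eta$, $b<-\eta$ and $t\in[w,2w]$, the integrand on the left is at least $1/(25w^2)$. Integrating over $t>\eta$ therefore gives
\[
\|w^{-1/2}(P_+\varphi P_-)\|_2^2=\int_{a>\eta,\ b<-\eta}\frac{dm}w\leq\frac{C\alpha(\eta)}{\ell^2}.
\]
So \eqref{CS} is at most $C\delta\,\alpha(\eta)^{1/2}/\ell$, which is at most $C(\eta\alpha(\eta)/\ell^2+\delta^2/\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Td}]
We have $\nu(\mu+\delta)-\nu(\mu)=\tau(\varphi Q)+\E[(1-\varphi(0))\rho_Q(0)]$. We bound the first term by Lemma \ref{Lcharge}. For the second we use the Cauchy-Schwarz inequality, \eqref{lip} and Lemma \ref{Lcut}. This yields
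\[
\frac{\nu(\mu+\delta)-\nu(\mu)}\delta\leq C_0\Big(\frac{\eta\,\alpha(\eta)}{\delta\,\ell^2}+\frac\delta\eta+\big(\ell^dn(\eta)\big)^{1/2}\Big).
\]
Fix $\epsilon>0$ with $8C_0\epsilon\leq\nu'(\mu)$ and $\epsilon^2\leq\alpha(1)$. For $\eta\leq1$ take $\delta=\epsilon\eta$ and $\ell=\alpha(\eta)^{1/2}/\epsilon$, so that $\ell\geq1$. The first two terms in the bracket are both equal to $\epsilon$. For small $\eta$ the left side is at least $\nu'(\mu)/2$. We conclude that $\ell^dn(\eta)\geq(\nu'(\mu)/4C_0)^2$, which is \eqref{main}.
\end{proof}

\subsection{Proof of Corollary \ref{Cd}}

Let $\theta_0=d/(d+2)$ and suppose that $\sigma(\eta)=o(\eta^{\theta_0})$. Then $\alpha(\eta)=o(\eta^{\theta_0-1})$, and $n(\eta)=o(\eta^{\theta_0})$ by \eqref{ns}. Since $2\theta_0/d+\theta_0-1=0$, this contradicts \eqref{main} and proves the first point. The second follows, because $\eta|G_\eta(y,0)|\leq1$ implies
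\[
\sigma(\eta)\leq\eta^\theta\sum_y|y|^2\,\E|G_\eta(y,0)|^\theta .
\]

If $n(\eta)=O(\eta^\theta)$, then \eqref{main} gives $\alpha(\eta)\geq c\,\eta^{-2\theta/d}$. So $\sigma(\eta)$ is not $o(\eta^{1-2\theta/d})$. Let $\eta=1/T$. Plancherel's formula, Jensen's inequality and \eqref{comp} give in turn
\[
M_p(T)=\frac\eta\pi\int_{\mathbb R}\sum_y|y|^p\,\E|R_{E+i\eta}(y,0)|^2\,dE\geq\frac1{\pi\eta}\int_{-\eta}^\eta\sigma_{E+i\eta}^{p/2}\,n_{E+i\eta}^{1-p/2}\,dE\geq c_p\,\sigma(\eta)^{p/2}n(\eta)^{1-p/2}.
\]
Along a sequence on which $\sigma(\eta)\geq c\,\eta^{1-2\theta/d}$, the right side is at least $c_p'\,T^{p\beta-\theta}$. \qed

\section{The Hubbard chain: proof of Theorem \ref{TH}}\label{SH}

Suppose that the supremum in \eqref{var} is finite. We first show, as in Lemma \ref{Lpol}, that the mean number of up spins in an interval is fixed modulo one by its two ends. We then change this number by one half, by modifying the potential at a single site far from both ends.

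\subsection{The charge of an interval modulo one}

The following argument is adapted from \cite{AGL}. Here $T_k$ is the shift of the potential.

\begin{Lem}\label{LAGL}
There is a measurable function $g$ of modulus one such that, almost surely,
\[
\exp\Big(2\pi i\sum_{x=1}^k\langle\hat n_{x\uparrow}\rangle_v\Big)=\frac{g(T_kv)}{g(v)}\qquad\text{for all }k\geq1 .
\]
\end{Lem}

\begin{proof}
Given $v$, let $\zeta\in\{0,1\}^\Z$ have the joint law of the commuting observables $\hat n_{x\uparrow}$. Under the law of the pair $(v,\zeta)$, the sequence $Y_x=\zeta_x-\langle\hat n_{x\uparrow}\rangle_v$ is stationary, and its partial sums are bounded in $L^2$. Hence $Y_x=Z_{x-1}-Z_x$, where the $Z_x$ are the shifts of a square integrable variable $Z_0$ \cite{Rob}.

We subtract from $Z_0$ its shift-invariant part. By the mean ergodic theorem, $Z_0$ is then the $L^2$ limit of the Ces\`aro means of $Y_1+\dots+Y_L$. So $Z_k$ depends only on $v$ and on $(\zeta_x)_{x>k}$. Since the $\zeta_x$ are integers,
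\[
e^{2\pi iZ_k}=e^{2\pi iZ_0}\exp\Big(2\pi i\sum_{x=1}^k\langle\hat n_{x\uparrow}\rangle_v\Big).
\]
For almost every $v$, the variable $e^{2\pi iZ_0}$ is therefore measurable with respect to the tail of $\zeta$.

This tail is trivial. Indeed, let $B_k$ be uniformly bounded local functions of $(\hat n_{x\uparrow})_{x>k}$. In the GNS representation, their weak limit points commute with all local operators. They are scalars, because the state is pure. So $\langle BB_k\rangle_v-\langle B\rangle_v\langle B_k\rangle_v\to0$ for every local $B$ and every such sequence, which is the usual criterion for a trivial tail. Thus $g=e^{2\pi iZ_0}$ depends only on $v$.
\end{proof}

\subsection{Walls and cages}

Choose $\xi_*>0$ such that $q=\PP(\xi_0\geq\xi_*)$ lies in $(0,1)$, and let $M=\lambda\xi_*$. We take $\lambda_0$ so large that, for $\lambda\geq\lambda_0$,
\begin{equation}\label{lam}
M\geq8,\qquad (2/M)^2<q^{35},
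\end{equation}
and the density of $v_0$ is bounded away from zero on $[-1,3]$. From now on $\lambda$ and $U$ are fixed, $R$ is an integer which will tend to infinity, and $\epsilon=8(2/M)^{2R}$.

A \emph{wall} is a set of $2R$ consecutive sites on which $v_x\geq M$. For a finite interval $I$, let $\HH_I$ be the sum of the terms of $\HH$ supported in $I$, and let $E_I$ be its lowest eigenvalue. A state is \emph{almost optimal on $I$} if $\langle\HH_I\rangle\leq E_I+\epsilon$.

\begin{Lem}\label{Lwall}
Suppose that each of the two bonds leaving $I$ is the middle bond of a wall. Then every ground state is almost optimal on $I$.
\end{Lem}

\begin{proof}
Fix a spin $s$ and let $a_x=\langle\hat n_{xs}\rangle^{1/2}$. The ground state inequality for $B=c_{xs}$, together with $U\geq0$, gives $v_xa_x^2\leq a_x(a_{x-1}+a_{x+1})$. In a wall this implies $a_x\leq(2/M)\max(a_{x-1},a_{x+1})$. Hence $a_x\leq(2/M)^R$ at the two middle sites. The hopping terms $K$ on the two bonds leaving $I$ thus satisfy $|\langle K\rangle|\leq\epsilon$.

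Let $\Psi$ be a ground state of $\HH_I$ with a definite particle number, and let $(e_j)$ be the occupation number basis of $I$. The local operators $B_j=|\Psi\rangle\langle e_j|$ are even or odd, so they commute with the terms of $\HH$ supported outside $I$. Moreover
\[
\sum_jB_j^*B_j=1,\qquad \sum_jB_j^*\HH_IB_j=E_I,\qquad B_j^*KB_j=0 .
\]
Therefore $0\leq\sum_j\langle B_j^*[\HH,B_j]\rangle=E_I-\langle\HH_I\rangle-\langle K\rangle$.
\end{proof}

The next lemma plays the role of a Wegner estimate. We write $\hat n_x=\hat n_{x\uparrow}+\hat n_{x\downarrow}$.

\begin{Lem}\label{Lweg}
Fix an interval $I$, a site $x\in I$ and $r>0$. The probability that there are two almost optimal states on $I$ whose values of $\langle\hat n_x\rangle$ differ by at least $r$ is at most $C\epsilon/r^2$. The constant depends only on the law of $v_0$.
\end{Lem}

\begin{proof}
Let $F(v_x)$ be $E_I$ as a function of $v_x$, the other potentials being fixed. It is concave, with slopes in $[0,2]$. For an almost optimal state, the variational principle gives $F(v_x\pm h)\leq F(v_x)+\epsilon\pm h\langle\hat n_x\rangle$. Take $h=4\epsilon/r$. On the event considered,
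\[
F'(v_x-h)-F'(v_x+h)\geq r-2\epsilon/h=r/2 .
\]
The left side is always non-negative, and its integral over $v_x\in\mathbb R$ is at most $4h$. So the corresponding set of $v_x$ has Lebesgue measure at most $32\epsilon/r^2$.
\end{proof}

A \emph{cage} with centre $c$ is an interval $[c-2R,c+2R]$ such that $[c-2R,c-1]$ and $[c+1,c+2R]$ are walls. There is no condition on $v_c$. Let $u=\min(1,U)/32$.

\begin{Lem}\label{Lcage}
Given the potential in the walls of a cage, there are intervals $\mathcal I_0,\mathcal I_1\subset[-1,3]$ of length at least $u$ with the following property. If $v_c\in\mathcal I_j$, every almost optimal state on $I=[c-R,c+R]$ satisfies
\[
\Big|\sum_{x\in I}\langle\hat n_x\rangle-j\Big|\leq\frac{(4R+2)\,\epsilon}u .
\]
\end{Lem}

\begin{proof}
Let $v_c\in[-1,3]$. Let $e$ be the lowest eigenvalue of $-\Delta+v$ on $I$, with normalised eigenvector $\phi$. It is a non-decreasing $1$-Lipschitz function of $v_c$, and $v_c-2\leq e\leq v_c$. By the min-max principle the other eigenvalues are at least $M-2$. We define $\mathcal I_0$ by $e\in[u,2u]$ and $\mathcal I_1$ by $e\in[-2u,-u]$. It suffices to show that, for $v_c\in\mathcal I_j$, all sectors with $N\neq j$ particles have energy at least $E_I+u$.

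For $j=0$ this is clear. For $j=1$ we have $E_I\leq e\leq-u$, and we check that the other sectors have non-negative energy. This is immediate for $N=0$. For $N\geq3$ the energy is at least $2e+M-2>0$.

For $N=2$, note that $e\geq-3+M(1-|\phi(c)|^2)$, so $|\phi(c)|^2\geq1/2$. Let $\Phi$ and $\Phi_c$ be the states in which $\phi$, respectively $\delta_c$, is doubly occupied. Then $|\langle\Phi,\Phi_c\rangle|\geq1/2$, and on this sector
\[
\HH_I\geq2e+\min(1,U)\big(1-|\Phi\rangle\langle\Phi|+|\Phi_c\rangle\langle\Phi_c|\big)\geq-4u+\min(1,U)\Big(1-\frac{\sqrt3}2\Big)\geq0 .\qedhere
\]
\end{proof}

\subsection{Adding one particle}

Divide $\Z$ into consecutive blocks of length $4R+1$, one of which starts at the site $1$. The blocks are cages independently, each with probability $q^{4R}$. These events do not depend on the potentials at the centres of the blocks. Let $k=(4R+1)\lceil q^{-5R}\rceil$, and let $c$ be the centre of the first block in $[1,\infty)$ which is a cage.

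Define $v'$ by replacing $v_c$ with an independent copy, and put
\[
X=\sum_{x=1}^k\big(\langle\hat n_{x\uparrow}\rangle_{v'}-\langle\hat n_{x\uparrow}\rangle_v\big)=\frac12\sum_{x=1}^k\big(\langle\hat n_x\rangle_{v'}-\langle\hat n_x\rangle_v\big).
\]
The second equality uses the symmetry between the spins. The potentials $v$ and $v'$ have the same law, and they agree at distance less than $2R$ from $0$ and from $k$. Approximating $g$ in $L^1$ by functions of finitely many sites, we deduce from Lemma \ref{LAGL} that
\begin{equation}\label{int}
e^{2\pi iX}\to1\quad\text{in probability as }R\to\infty .
\end{equation}

On the other hand, the following two events have probability tending to one.
\begin{enumerate}
\item Each of the intervals $(-k,0]$, $(0,k]$ and $(k,2k]$ contains a block which is a cage.
\item For the potential $v$, for every interval $I\subset(-k,2k]$ and every $x\in I$, all almost optimal states on $I$ have the same $\langle\hat n_x\rangle$ up to $k^{-2}$.
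\end{enumerate}
Indeed, by Lemma \ref{Lweg} the second event fails with probability at most $Ck^7\epsilon$, which tends to zero by \eqref{lam}.

Assume that both events occur. We cut the chain in the middle of a wall of a cage in $(-k,0]$, of a wall of a cage in $(k,2k]$, and of the two walls around $c$. This gives three consecutive intervals $I_-$, $I_c=[c-R,c+R]$ and $I_+$. They cover $[1,k]$, and $I_c\subset[1,k]$. By Lemma \ref{Lwall}, the states $\langle\cdot\rangle_v$ and $\langle\cdot\rangle_{v'}$ are almost optimal on each of them, for their respective potentials. Since $v=v'$ on $I_-$ and on $I_+$, these two intervals contribute at most $1/k$ to $|X|$.

The event that $v_c\in\mathcal I_0$ and $v'_c\in\mathcal I_1$ has probability bounded below by a positive constant independent of $R$. On this event Lemma \ref{Lcage} shows that $I_c$ contributes $1/2+o(1)$ to $X$. So $X=1/2+o(1)$ with probability bounded away from zero. This contradicts \eqref{int} and proves Theorem \ref{TH}. \qed

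\end{document}
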